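\documentclass[a4paper,11pt,reqno]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[width=17cm,height=24cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{The non-linear term of the\\ periodic Korteweg--de~Vries equation in $H^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
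\maketitle

\begin{abstract}
We study in which sense the low-regularity solutions of the periodic Korteweg--de~Vries (KdV) equation satisfy the equation. For every initial condition in $H^{-1}$ the non-linear term exists, globally in time, as the distributional limit of its mollified versions, and the equation holds. For sharp Fourier cutoffs Gubinelli proved the corresponding statement, locally in time, in $\FF L^{\alpha,p}$ with $\alpha>\max(-1/p,-1/2)$. We show that the optimal range is $\alpha\ge-1/2$ for $p<\infty$ and $\alpha>-1/2$ for $p=\infty$. Outside this range an explicit anomaly prevents convergence.\\[0.5cm]
\textbf{Keywords:} dispersive equations; distributional solutions; Fourier--Lebesgue spaces.
\end{abstract}

The subject of this paper is the meaning of the Korteweg--de~Vries equation
\begin{equation}\label{eq:kdv}
\partial_t u+\partial_\xi^3u+\NN(u)=0,\qquad \NN(u)=\tfrac12\partial_\xi u^2,\qquad u(0)=u_0,\qquad (t,\xi)\in\RR\times\TT,
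\end{equation}
when $u_0$ is a real distribution with mean zero on $\TT=\RR/2\pi\ZZ$. Bourgain~\cite{Bo} solved this problem in $L^2$, and Kenig--Ponce--Vega~\cite{KPV} and Colliander--Keel--Staffilani--Takaoka--Tao~\cite{CKSTT} solved it in $H^{-1/2}$. Kappeler--Topalov~\cite{KT} proved that every $u_0\in H^{-1}$ determines a curve $u\in C(\RR,H^{-1})$ with the following property: whenever smooth data converge to $u_0$ in $H^{-1}$, the corresponding solutions converge to $u$ in $C([-T,T],H^{-1})$ for every $T$. We call this curve \emph{the solution}. It depends continuously on $u_0$. Killip--Vi\c san~\cite{KV} gave a second proof, and Molinet~\cite{Mo} showed that the flow has no continuous extension to $H^s$ for $s<-1$.

This definition does not say that $u$ satisfies eq.~\eqref{eq:kdv}. On the line it does, because local smoothing puts $u$ in $L^2_{loc}$~\cite{BK,KV}. On the torus $u$ is never locally square integrable unless $u_0\in L^2$, so the product has to be defined by a limit. Let $P_N$ be the projector on the Fourier modes $|n|\le N$. Using rough paths, Gubinelli~\cite{Gu} proved that if
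\begin{equation}\label{eq:old}
u_0\in\FF L^{\alpha,p},\qquad 1\le p\le\infty,\qquad \alpha>\max(-1/p,-1/2),
\end{equation}
then on a short time interval $\NN(P_Nu)$ converges as a distribution and eq.~\eqref{eq:kdv} holds with this limit as the non-linear term. All the spaces~\eqref{eq:old} lie in $H^{-1/2}$. The Fourier restriction method reaches slightly rougher data, including white noise~\cite{Oh}. The later well-posedness results in Fourier--Lebesgue spaces~\cite{KMMT,KM} and the recent work~\cite{Sh} in $H^{-1}$ specify solutions as limits of smooth ones. Another possibility is to replace eq.~\eqref{eq:kdv} by an equation for the diagonal Green's function~\cite{KMV,Ou}. The result closest to ours is Molinet's proof~\cite{Mo} that the $L^2$ solutions of the modified KdV equation are weak solutions of that equation. It does not give a meaning to $\NN(u)$, which involves the square of the derivative of such a solution.

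Our first result covers the whole space $H^{-1}$. Let $\rho$ be a real Schwartz function on $\RR$ with integral one, and let $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$. Smooth Fourier cutoffs are a particular case of convolution with $\rho_\eps$.

\begin{theorem}\label{th:smooth}
Let $u$ be the solution with initial condition $u_0\in H^{-1}$. As $\eps\to0$, $\NN(\rho_\eps*u)$ converges in $\DD'(\RR\times\TT)$ to a limit $\NN(u)$ which does not depend on $\rho$, and $\partial_tu+\partial_\xi^3u+\NN(u)=0$ on $\RR\times\TT$.
\end{theorem}

One would expect the same statement for the projectors $P_N$. This is false, and the defect can be computed.

\begin{theorem}\label{th:sharp}
Let $\delta=10^{-4}$ and let $u_0\in H^{-1}$ satisfy $|\hat u_0(n)|\lesssim|n|^{1/2+\delta}$. Let $\cA_N$ be the Fourier multiplier with symbol
$$
\cA_N(k)=-\frac i3\,\mathrm{sgn}(k)\sum_{\substack{N-|k|<n\le N\\ n\ge1}}\frac{|\hat u_0(n)|^2}{n}.
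$$
Then $\NN(P_Nu)-\cA_Nu\to\NN(u)$ in $\DD'(\RR\times\TT)$ as $N\to\infty$. If $\hat u_0(n)=o(|n|^{1/2})$, then $\NN(P_Nu)\to\NN(u)$. Otherwise there is no open time interval on which $\NN(P_Nu)$ converges.
\end{theorem}

This gives the optimal form of the condition~\eqref{eq:old}.

\begin{corollary}\label{cor:range}
\begin{itemize}
\item[(i)] Let $1\le p<\infty$ and $\alpha\ge-1/2$, or let $p=\infty$ and $\alpha>-1/2$. For every $u_0\in\FF L^{\alpha,p}$ the sequence $\NN(P_Nu)$ converges in $\DD'(\RR\times\TT)$, and eq.~\eqref{eq:kdv} holds for all times with the limit as the non-linear term.
\item[(ii)] For every other pair $(\alpha,p)$ there is $u_0\in\FF L^{\alpha,p}\cap H^{-1}$ such that $\NN(P_Nu)$ converges on no open time interval.
\item[(iii)] If $p<\infty$, $\alpha<-1/2$ and $\FF L^{\alpha,p}\subset H^{-1}$, then for a residual set of $u_0\in\FF L^{\alpha,p}$ the sequence $\NN(P_Nu)$ is unbounded in $\DD'(I\times\TT)$ for every open interval $I$.
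\end{itemize}
\end{corollary}

For $p\ge2$ and $\alpha\le0$ in the range of~(i), the solution is known to be a continuous curve in $\FF L^{\alpha,p}$, in the weak-$*$ topology if $p=\infty$~\cite{KMMT,KM}. So for $p>2$ the conclusion of~\cite{Gu} extends from $\alpha>-1/p$ down to $-1/2$, globally in time, and no further.

Two limitations should be noted. The negative statements concern the limit of smooth solutions, which is the solution constructed in~\cite{Gu}. In spaces of negative regularity other generalized solutions exist~\cite{Ch,GMPR}, and we say nothing about them. Also, the condition $\hat u_0(n)=o(|n|^{1/2})$ is sufficient for all $u_0\in H^{-1}$, but we prove its necessity only under the growth bound of Theorem~\ref{th:sharp}. We do not know whether that bound can be removed.

The proof of Theorem~\ref{th:smooth} rests on an identity for the product of four translates of the Miura variable. It is a physical space form of the division of a multiplier by the resonance function, as in~\cite{CKSTT,IT}, used in the way Duchon--Robert~\cite{DR} treat the local energy balance of fluids. The resonance which produces $\cA_N$ is the one which obstructs the convergence of Galerkin approximations in~\cite{CKSTT2,Gu}.

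\paragraph{Plan.}
In Sect.~\ref{sec:form} we pass to the Miura variable and prove a space-time estimate for it. Sect.~\ref{sec:smooth} contains the proof of Theorem~\ref{th:smooth}. In Sect.~\ref{sec:sharp} we compute the anomaly and deduce Corollary~\ref{cor:range}. The three estimates used in that section are proved in the Appendix.

\paragraph{Notations.}
The measure on $\TT$ is normalized, $g=\sum_n\hat g(n)e^{in\xi}$, and we also write $\hat g_n$ for $\hat g(n)$. Convolutions act on $\xi$ and use Lebesgue measure on $\RR$. With $\jb{x}=(1+x^2)^{1/2}$, the space $\FF L^{\alpha,p}$ consists of the real distributions with mean zero such that $\jb{n}^\alpha\hat g_n\in\ell^p$, and $H^s=\FF L^{s,2}$. For a compact time interval $I$, $H^1(I)$ is the usual Sobolev space, and $\WW(I)$ is the algebra of restrictions to $I$ of Fourier transforms of finite measures, with the quotient norm. It contains $H^1(I)$ continuously, and multiplication by $e^{i\omega t}$ is an isometry of it. Implicit constants may depend on $u_0$, on $I$, and on the fixed kernels and cutoff functions.

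\section{Formulation of the problem}\label{sec:form}

\subsection{The Miura variable}
Put $q=-u/6$, so that eq.~\eqref{eq:kdv} becomes $\partial_tq+\partial_\xi^3q=3\partial_\xi q^2$. The map
\begin{equation}\label{eq:miura}
r\mapsto q=\partial_\xi r+r^2-c,\qquad c=\int_\TT r^2,
\end{equation}
is a homeomorphism from $H^0$ onto $H^{-1}$~\cite{KT0}. Smooth solutions of the renormalized modified KdV equation
\begin{equation}\label{eq:mkdv}
\partial_tr+\partial_\xi^3r=\partial_\xi F,\qquad F=2r^3-6cr,
\end{equation}
are global~\cite{Bo} and conserve $c$, and~\eqref{eq:miura} sends them to solutions of KdV.

Given $u_0\in H^{-1}$, let $r\in C(\RR,H^0)$ be the preimage of $q$. Let $r^{(\nu)}$ be the smooth solution of eq.~\eqref{eq:mkdv} with initial condition $P_\nu r(0)$. By the definition of the solution and the continuity of the inverse of~\eqref{eq:miura},
\begin{equation}\label{eq:approx}
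r^{(\nu)}\to r\quad\text{in }C(I,L^2)\text{ for every compact interval }I.
\end{equation}
In particular $c$ is constant along $r$.

\subsection{A space-time estimate}
Space-time bounds for eq.~\eqref{eq:mkdv} at the $L^2$ level were obtained by Molinet~\cite{Mo} in short-time Bourgain spaces. The one we need has a short direct proof, in the spirit of the four-particle Morawetz estimate of~\cite{CHVZ}.

\begin{lemma}\label{lem:L4}
Smooth solutions of eq.~\eqref{eq:mkdv} satisfy $\|r\|_{L^4(I\times\TT)}^4\le C(1+|I|)(c^2+c^4)$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
For $n_1+n_2+n_3+n_4=0$ put $a_1=n_1+n_2$, $a_2=n_1+n_3$, $a_3=n_1+n_4$. Then $\sum n_j^3=3a_1a_2a_3$ and $2n_1=a_1+a_2+a_3$. Let $Z$ be the set of such quadruples with $a_1a_2a_3\neq0$, and let $V=\sum_Z(a_1a_2a_3)^{-1}\prod_j\hat r_{n_j}$. The coefficient is symmetric in the $n_j$, so
\begin{equation}\label{eq:V}
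\dot V=3i\sum_Z\prod_j\hat r_{n_j}+2i\sum_Z\Big(\frac1{a_1a_2}+\frac1{a_1a_3}+\frac1{a_2a_3}\Big)\hat F_{n_1}\hat r_{n_2}\hat r_{n_3}\hat r_{n_4}.
\end{equation}
The first sum differs from $\int_\TT r^4$ by at most $3c^2$. We claim that
$$
\sum_Z\frac{|\hat r_{n_2}\hat r_{n_3}\hat r_{n_4}|}{|a_1a_2|}\lesssim c^{3/2}.
$$
By symmetry we may assume $|a_2|\ge|a_1|$. Take $a_1,n_2,n_3$ as variables, so that $n_4=-n_3-a_1$ and $a_2=a_1+n_3-n_2$. Cauchy--Schwarz in $n_2$ gives a factor $c^{1/2}|a_1|^{-1/2}$, Cauchy--Schwarz in $n_3$ gives a factor $c$, and $|a_1|^{-3/2}$ is summable. This proves the claim.

It follows that $|V|\lesssim c^2$ and that the last sum in~\eqref{eq:V} is $O(c^{3/2}\|F\|_{L^1})=O(c^2\|r\|_{L^4}^2)$. Integrating over $I$ we get
$$
\|r\|_{L^4(I\times\TT)}^4\lesssim(1+|I|)c^2+c^2|I|^{1/2}\|r\|_{L^4(I\times\TT)}^2,
$$
which implies the lemma.
\end{proof}

By~\eqref{eq:approx} and Fatou's lemma, the Miura variable $r$ of any $H^{-1}$ solution belongs to $L^4(I\times\TT)$. By interpolation $r^{(\nu)}\to r$ in $L^3(I\times\TT)$. Hence $r$ solves eq.~\eqref{eq:mkdv} in the sense of distributions, with $F\in L^{4/3}_{loc}$.

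\section{Smooth cutoffs}\label{sec:smooth}

\subsection{A four-point identity}
The product $r^3\partial_\xi r$ has one derivative more than the $L^4$ bound allows. The next lemma removes this derivative using only the linear part of the equation.

\begin{lemma}\label{lem:four}
Let $r\in C(\RR,L^2(\TT))\cap L^4_{loc}$ and $F\in L^{4/3}_{loc}$ satisfy $\partial_tr+\partial_\xi^3r=\partial_\xi F$. Let $K$ be an even real Schwartz function with integral one and $K_\eps=\eps^{-1}K(\cdot/\eps)$. Then for $l=0,1,2,3$
$$
r^l\,\partial_\xi(K_\eps*r)\to\frac1{l+1}\partial_\xi r^{l+1}\qquad\text{in }\DD'(\RR\times\TT).
$$
\end{lemma}
\begin{proof}
The hypotheses hold for $r+\lambda$, $\lambda\in\RR$, with the same $F$. Comparing powers of $\lambda$, we see that it suffices to treat $l=3$. Fix a test function $\phi$ supported in $I\times\TT$. Space-time norms are taken on this set.

Let $e_1=(1,1,1)$, $e_2=(1,-1,-1)$, $e_3=(-1,1,-1)$, $e_4=(-1,-1,1)$. For $y\in\RR^3$ put $\xi_j=\xi+\frac14e_j\cdot y$ and
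$$
G=\prod_{j=1}^4r(t,\xi_j),\qquad G_j=F(t,\xi_j)\prod_{i\ne j}r(t,\xi_i).
$$
In the coordinates $(\xi,y)$ we have $\partial_{\xi_j}=\frac14\partial_\xi+e_j\cdot\nabla_y$, and therefore
\begin{equation}\label{eq:G}
\Big(\partial_t+\frac1{16}\partial_\xi^3+3\partial_\xi\Delta_y+24\,\partial_{y_1}\partial_{y_2}\partial_{y_3}\Big)G=\sum_j\Big(\frac14\partial_\xi+e_j\cdot\nabla_y\Big)G_j .
\end{equation}
We integrate this equation against $\phi(t,\xi)W_\eps(y)$, where $W_\eps(y)=K_\eps(\max_i|y_i|)$. To justify the integrations by parts, first mollify $r$ and $F$ in $\xi$ and then remove the mollification at fixed $\eps$. The bounds below show that each resulting term passes to this limit.

\emph{The terms with $\partial_t$ and $\partial_\xi^3$} are $O(\|W_\eps\|_{L^1}\|r\|_{L^4}^4)=O(\eps^2)$.

\emph{The term with $\partial_\xi\Delta_y$.} The function $W_1$ is Lipschitz. On each of the six cones where the maximum is given by one of the $\pm y_i$, it is smooth with rapidly decreasing derivatives. So $\Delta W_1$ is a finite measure, and its total mass is zero. By scaling, the term equals $-3\int\Xi(\eps y)\,(\Delta W_1)(dy)$, where $\Xi(y)=\iint\partial_\xi\phi\,G\,d\xi\,dt$. Since $r\in L^4$, the function $\Xi$ is bounded and continuous. Hence the term tends to zero.

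\emph{The right hand side.} Let $\kappa_\eps(s)=\eps^{-1}\jb{s/\eps}^{-2}$. For $\eps\le1$ and each $j$ we have $|W_\eps|+|\nabla W_\eps|\lesssim\eps\prod_{i\ne j}\kappa_\eps(\xi_i-\xi_j)$. Taking $\xi_j$ and the differences $\xi_i-\xi_j$ as variables, we bound the right hand side by a constant times
$$
\eps\int_I\!\int_\TT|F|\,(\kappa_\eps*|r|)^3\lesssim\|F\|_{L^{4/3}}\|r\|_{L^4}\,\sup_{t\in I}\eps\,\big\|\kappa_\eps*|r(t)|\big\|_{L^\infty}^2 .
$$
Now $\eps^{1/2}\|\kappa_\eps*|g|\|_{L^\infty}\lesssim\|g\|_{L^2}$, and the left side tends to zero for bounded $g$. So it tends to zero uniformly on the compact set $r(I)\subset L^2$.

Thus the remaining term of~\eqref{eq:G} also tends to zero. To compute it write $W_\eps=-\int_0^\infty K_\eps'(h)\,1_{[-h,h]^3}\,dh$. The integral of $\partial_{y_1}\partial_{y_2}\partial_{y_3}G$ over the cube is the signed sum of the values of $G$ at the corners $\pm he_j$. At $y=he_j$ we have $G=r(\xi-h/4)^3\,r(\xi+3h/4)$. Since $K'$ is odd, the term is $24$ times
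$$
-4\int_\RR K_\eps'(h)\iint\phi(t,\xi+h/4)\,r(t,\xi)^3\,r(t,\xi+h)\,d\xi\,dt\,dh .
$$
Expand $\phi(t,\xi+h/4)=\phi+\frac h4\partial_\xi\phi+O(h^2)$. The kernels $-hK_\eps'(h)$ form an approximate identity and $\int h^2|K_\eps'|\lesssim\eps$. So the last expression equals
$$
4\iint\phi\,r^3\,\partial_\xi(K_\eps*r)+\iint\partial_\xi\phi\;r^4+o(1).
$$
As it tends to zero, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:smooth}}
\begin{proof}
Let $J_\eps g=\rho_\eps*g$ and $r_\eps=J_\eps r$. The operator $J_\eps^*J_\eps$ is the convolution with a kernel $K_\eps$ as in Lemma~\ref{lem:four}. For a test function $\phi$ and $l\le3$,
$$
\iint\phi\,J_\eps(r^l)\,\partial_\xi r_\eps=\iint\phi\,r^l\,\partial_\xi(K_\eps*r)+\iint r^l\,[J_\eps^*,\phi]\,\partial_\xi r_\eps .
$$
The commutator has norm $O(\eps)$ on $L^4$. Also $\eps\partial_\xi r_\eps\to0$ in $L^4_{loc}$, because $\int\rho'=0$. Hence
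\begin{equation}\label{eq:chain}
J_\eps(r^l)\,\partial_\xi r_\eps\to\frac1{l+1}\partial_\xi r^{l+1},\qquad l=0,1,2,3 .
\end{equation}

We have $J_\eps q=\partial_\xi r_\eps+J_\eps(r^2-c)$, so $3\partial_\xi(J_\eps q)^2$ is a sum of three terms. Multiplying the equation $\partial_tr_\eps+\partial_\xi^3r_\eps=\partial_\xi J_\eps F$ by $2r_\eps$ and using~\eqref{eq:chain}, we find for the first one
\begin{align*}
3\partial_\xi(\partial_\xi r_\eps)^2&=(\partial_t+\partial_\xi^3)r_\eps^2-2\partial_\xi(r_\eps J_\eps F)+2J_\eps F\,\partial_\xi r_\eps\\
&\to(\partial_t+\partial_\xi^3)r^2-\partial_\xi(3r^4-6cr^2).
\end{align*}
For the other two, \eqref{eq:chain} and $r^2\in L^2_{loc}$ give
\begin{align*}
6\partial_\xi\big(J_\eps(r^2-c)\,\partial_\xi r_\eps\big)&\to\partial_\xi^2F=(\partial_t+\partial_\xi^3)\partial_\xi r,\\
3\partial_\xi\big(J_\eps(r^2-c)\big)^2&\to\partial_\xi(3r^4-6cr^2).
\end{align*}
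The sum of the three limits is $(\partial_t+\partial_\xi^3)q$. Since $u=-6q$, this says that $\NN(J_\eps u)\to-\partial_tu-\partial_\xi^3u$.
\end{proof}

\section{Sharp cutoffs}\label{sec:sharp}

In Sects.~\ref{sec:structure} and~\ref{sec:anomaly} and in the Appendix, $u_0$ is as in Theorem~\ref{th:sharp}, $I$ is a compact interval containing $0$ in its interior, and $\sigma=100\,\delta=1/100$. By~\eqref{eq:miura},
\begin{equation}\label{eq:data}
|\hat q_n(0)-in\hat r_n(0)|\le c,\qquad\text{so that}\qquad|\hat r_n(0)|\lesssim\jb{n}^{-1/2+\delta}.
\end{equation}

\subsection{Structure of the solution}\label{sec:structure}
The first lemma says that $n|\hat r_n|^2$ is almost conserved.

\begin{lemma}\label{lem:apriori}
For $t\in I$, the functions $r^{(\nu)}$, uniformly in $\nu$, and their limit $r$ satisfy
$$
|\hat r_n(t)|\lesssim\jb{n}^{-1/2+\delta},\qquad |n|\,\big||\hat r_n(t)|^2-|\hat r_n(0)|^2\big|\lesssim\jb{n}^{-1/5}.
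$$
\end{lemma}

The second lemma says that each mode oscillates at the Airy frequency, up to a remainder which is smoother by almost one derivative.

\begin{lemma}\label{lem:dec}
For $r=r^{(\nu)}$ let $v_n=e^{-in^3t}\hat r_n$. There is a decomposition $\hat r_n=e^{in^3t}\ell_n+R_n$ such that, uniformly in $\nu$,
$$
\|\ell_n\|_{H^1(I)}\lesssim\jb{n}^{-1/2+\sigma},\qquad\|R_n\|_{\WW(I)}\lesssim\jb{n}^{-3/2+\sigma},\qquad\|v_n\|_{H^1(I)}\lesssim\jb{n}^{1/2+\sigma}.
$$
\end{lemma}

We will compare $P_N$ with a smooth cutoff. Fix an even smooth function $0\le\varphi\le1$, supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$. For large $N$ and $1\le k\le N^\delta$ put
$$
m(n)=1_{[k-N,N]}(n)-\varphi\Big(\frac nN\Big)\varphi\Big(\frac{k-n}N\Big),\qquad f(n)=n\,m(n),\qquad\Theta(t)=\sum_nf(n)|\hat r_n(t)|^2 .
$$
The symbol $m$ is supported in $N/4\le|n|\le N$ and has total variation $O(1)$. Moreover
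\begin{equation}\label{eq:sym}
m(k-n)=m(n),\qquad f(n)+f(k-n)=k\,m(n).
\end{equation}
Lemmas~\ref{lem:apriori} and~\ref{lem:dec} imply that only trivial resonances contribute to the quartic term.

\begin{proposition}\label{prop:quartic}
Let $w=r+\lambda$ with $\lambda\in\{0,\pm1\}$, and let $\chi$ be smooth and supported in $I$. Then
$$
\Big|\int\chi\,\Big(\sum_nf(n)\,\hat w_n\,\wh{w^3}(k-n)-3\,\Theta\,\wh{w^2}(k)-\frac32k(c+\lambda^2)\sum_nm(n)\,\hat w_n\hat w_{k-n}\Big)dt\Big|\lesssim N^{-1/10}\|\chi\|_{C^1}.
$$
\end{proposition}

These three statements are proved in Appendix~\ref{sec:app}.

\subsection{The anomaly}\label{sec:anomaly}
\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $\tilde P_N$ be the multiplier with symbol $\varphi(n/N)$. By Theorem~\ref{th:smooth}, $\NN(\tilde P_Nu)\to\NN(u)$. So for the first assertion we have to show that
$$
\mathcal E_N=\NN(P_Nu)-\NN(\tilde P_Nu)-\cA_Nu\to0.
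$$
Write $o(1)$ for any quantity bounded by $k^C\|\chi\|_{C^1}\theta_N$, where $C$ is fixed and $\theta_N\to0$ does not depend on $k$ or $\chi$. The distribution $\mathcal E_N$ is real with mean zero, and the Fourier coefficients of a test function decrease rapidly. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\int\chi(t)\,\wh{\mathcal E_N}(t,k)\,dt=o(1),\qquad k\ge1 .
\end{equation}
The $H^{-1}$ bound on $u$ gives $|\wh{\mathcal E_N}(t,k)|\lesssim kN^2$, which proves~\eqref{eq:goal} for $k>N^\delta$.

Let $k\le N^\delta$. The $k$-th coefficient of $\NN(P_Nu)-\NN(\tilde P_Nu)$, integrated against $\chi$, is $18ikS$, where
$$
S=\int\chi\sum_nm(n)\,\hat q_n\hat q_{k-n}\,dt .
$$
On the support of $m$ we have $\hat q_n=in\hat r_n+\wh{r^2}(n)$. Since $r^2\in L^2(I\times\TT)$, the term which is quadratic in $\wh{r^2}$ is $o(1)$. Hence $S=S_2+2iQ_2+o(1)$, where
$$
S_2=-\int\chi\sum_nm(n)\,n(k-n)\,\hat r_n\hat r_{k-n}\,dt,\qquad Q_l=\int\chi\sum_nf(n)\,\hat r_n\,\wh{r^l}(k-n)\,dt .
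$$

We record two bounds:
\begin{equation}\label{eq:tails}
\sup_{t\in I}\sum_{|n|\ge N/4}|\hat r_n(t)|^2\to0,\qquad\int\chi\sum_nm(n)\,\hat r_n\hat F_{k-n}\,dt=o(1).
\end{equation}
The first follows from the compactness of $r(I)$ in $L^2$. For the second, the theorem of M.~Riesz shows that the multipliers $m$ are uniformly bounded on $L^4(\TT)$. They annihilate the modes $|n|<N/4$, so applied to $r$ they tend to zero in $L^4(I\times\TT)$, uniformly in $k$. It remains to recall that $F\in L^{4/3}(I\times\TT)$.

By eq.~\eqref{eq:mkdv},
$$
(\partial_t-ik^3)(\hat r_n\hat r_{k-n})=-3ik\,n(k-n)\,\hat r_n\hat r_{k-n}+in\hat F_n\hat r_{k-n}+i(k-n)\,\hat r_n\hat F_{k-n}.
$$
Multiply by $\chi\,m(n)$, sum over $n$ and integrate. The left side is $o(1)$ by~\eqref{eq:tails}, after an integration by parts. Using~\eqref{eq:sym} and~\eqref{eq:tails} on the right side we obtain
$$
3kS_2=2\int\chi\sum_nf(n)\,\hat r_n\hat F_{k-n}\,dt+o(1)=4Q_3-12cQ_1+o(1)=4Q_3+o(1).
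$$
Here $Q_1=\frac k2\int\chi\sum_n m(n)\hat r_n\hat r_{k-n}\,dt=o(1)$ by~\eqref{eq:sym}. Now apply Proposition~\ref{prop:quartic} with $\lambda=0$, and take the difference of the cases $\lambda=\pm1$. This gives
$$
Q_3=3\int\chi\,\Theta\,\wh{r^2}(k)\,dt+o(1),\qquad Q_2=2\int\chi\,\Theta\,\hat r_k\,dt+o(1).
$$
Therefore
\begin{equation}\label{eq:S}
S=\frac4k\int\chi\,\Theta\,\big(\wh{r^2}(k)+ik\hat r_k\big)\,dt+o(1)=\frac4k\int\chi\,\Theta\,\hat q_k\,dt+o(1).
\end{equation}

Finally, $\Theta=\sum_{n>0}n\,(m(n)-m(-n))\,|\hat r_n|^2$. For $n>0$ the difference $m(n)-m(-n)$ equals $1_{N-k<n\le N}$, plus a term $O(k/N)$ supported in $[N/4,N]$. By~\eqref{eq:tails}, Lemma~\ref{lem:apriori} and~\eqref{eq:data},
$$
\Theta(t)=\frac1{36}\,b_N(k)+O(k\theta_N),\qquad b_N(k)=\sum_{N-k<n\le N}\frac{|\hat u_0(n)|^2}n,
$$
uniformly for $t\in I$, with some $\theta_N\to0$. Inserting this and $q=-u/6$ in~\eqref{eq:S} we get $18ikS=-\frac i3\,b_N(k)\int\chi\,\hat u_k\,dt+o(1)$. This is~\eqref{eq:goal}.

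If $\hat u_0(n)=o(|n|^{1/2})$, then $|\cA_N(k)|\lesssim|k|$ and $\cA_N(k)\to0$ for each $k$. So $\cA_Nu\to0$ and $\NN(P_Nu)\to\NN(u)$.

Conversely, suppose that $u_0\ne0$ and that $\NN(P_Nu)$ converges on some open time interval. Since $c>0$ is conserved, $u(t)\ne0$ for all $t$. So there are $k\ge1$ and $\chi$ supported in that interval with $\int\chi\,\hat u_k\,dt\ne0$. Then $b_N(k)$ has a finite limit. This limit is zero, because $u_0\in H^{-1}$ implies $\sum_{N>k}b_N(k)/N<\infty$. Hence $|\hat u_0(N)|^2/N\to0$.
\end{proof}

\subsection{The optimal range}
\begin{proof}[Proof of Corollary~\ref{cor:range}]
In the range of (i), H\"older's inequality gives $\FF L^{\alpha,p}\subset H^{-1}$, and $\hat u_0(n)=o(|n|^{1/2})$. So (i) follows from Theorems~\ref{th:smooth} and~\ref{th:sharp}.

For (ii) take $u_0=\sum_{j\ge1}2^{j/2}\cos(2^j\xi)$. It belongs to $H^{-1}$, to $\FF L^{-1/2,\infty}$, and to every $\FF L^{\alpha,p}$ with $\alpha<-1/2$. By Theorem~\ref{th:sharp}, $\NN(P_Nu)$ tends to $\NN(u)$ along $N=2^j-1$. Along $N=2^j$ it tends to $\NN(u)+\frac1{12}\mathcal Hu$, where $\mathcal H$ is the Hilbert transform, with symbol $-i\,\mathrm{sgn}(k)$.

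For (iii) let $I$ be an open interval with rational endpoints and let $l\ge1$. Consider the set of $u_0\in\FF L^{\alpha,p}$ such that $|\iint\phi\,\NN(P_Nu)|>l\|\phi\|_{C^l}$ for some $N$ and some $\phi\in C_c^\infty(I\times\TT)$. It is open, by the continuity of the flow in $H^{-1}$. Fix $0<\delta'<\min(\delta,-1/2-\alpha)$. The sums of a trigonometric polynomial and a series $\sum_{j\ge j_0}2^{j(1/2+\delta')}\cos(2^j\xi)$ are dense in $\FF L^{\alpha,p}$. For these data $b_{2^j}(k)\to\infty$ for every $k\ge1$, so by Theorem~\ref{th:sharp} they belong to our set. The intersection over $I$ and $l$ is therefore residual. By the Banach--Steinhaus theorem its elements have the required property.
\end{proof}

\appendix
\section{Some multilinear estimates}\label{sec:app}

We begin with two elementary lemmas. For $n=n_1+n_2+n_3$ let
$$
\Omega=n^3-n_1^3-n_2^3-n_3^3=3(n-n_1)(n-n_2)(n-n_3).
$$
We write $\sum^*$ for the sum over the triples with a given sum $n$ and $\Omega\ne0$. We will often use the bound
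\begin{equation}\label{eq:ibp}
\Big|\int_Ie^{i\omega t}g(t)\,dt\Big|\lesssim\jb{\omega}^{-1}\|g\|_{H^1(I)} .
\end{equation}

\begin{lemma}\label{lem:div}
Uniformly in $n\in\ZZ$, $\tau\in\RR$ and $M\ge1$ we have $\sum^*_{|n_j|\le M}\jb{\Omega-\tau}^{-1}\lesssim M^\delta$.
\end{lemma}
\begin{proof}
The values of $\Omega$ are non-zero integers of size $O(M^3)$. By the divisor bound each of them is taken $O(M^{\delta/2})$ times. The sum over the values is $O(\log(2+M))$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $0<\eps_j<1/2$, $\eps=\eps_1+\eps_2+\eps_3+\delta$ and $n\ne0$. Then
$$
\sumstar\frac{|n|}{|\Omega|}\prod_j\jb{n_j}^{-1/2+\eps_j}\lesssim|n|^{-3/2+\eps},\qquad
\sumstar\frac{|n|\jb{n_1}}{|\Omega|}\prod_j\jb{n_j}^{-1/2+\eps_j}\lesssim|n|^{-1/2+\eps}.
$$
\end{lemma}
\begin{proof}
Let $g_j(l)=\jb{l}^{-1/2+\eps_j}\jb{n-l}^{-1}$. The first sum is $O(|n|\,(g_1*g_2*g_3)(n))$, and $\|g_j\|_{\ell^1}\lesssim|n|^{-1/2+\eps_j}\log(2+|n|)$. Suppose that some $n_j$ is at distance at least $|n|/4$ from both $0$ and $n$. Then $g_j(n_j)\lesssim|n|^{-3/2+\eps_j}$, and we estimate the other two factors in $\ell^1$. Otherwise exactly one of the $n_j$ is close to $n$ and the other two are close to $0$. We estimate the former in $\ell^1$ and the latter in $\ell^2(|l|\le|n|/4)$, where the norm of $g_j$ is $O(|n|^{-1+\eps_j})$. This proves the first bound.

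The part $|n_1|\le2|n|$ of the second sum is controlled by the first bound. For $|n_1|>2|n|$ we have $\jb{n_1}g_1(n_1)\lesssim|n|^{-1/2+\eps_1}$, and we estimate $g_2$ and $g_3$ in $\ell^1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:apriori}}
We use the Floquet exponent at a complex spectral parameter. The idea comes from Killip--Vi\c san--Zhang~\cite{KVZ}, and its localization near a given frequency from Oh--Wang~\cite{OW}.

\medskip
\begin{proof}
By~\eqref{eq:approx} it is enough to consider $r=r^{(\nu)}$, and we may take $n>0$. Let
$$
d_n=\sup_{t\in I}\big\|\big(\jb{l-n}^{-1}\hat r_l(t)\big)_l\big\|_{\ell^{6/5}} .
$$
The norm in this definition is $O(\|r(t)\|_{L^2})$, and it tends to zero as $n\to\infty$ if $r(t)$ is a trigonometric polynomial. The set $\{r^{(\nu)}(t):\nu\ge1,\ t\in I\}$ is relatively compact in $L^2$. So $d_n\to0$ uniformly in $\nu$.

Let $0<\eta\le1$, $z=n+i\eta$, and let $T=(\partial_\xi-iz)^{-1}$, with transpose $T^t$. The Hausdorff--Young inequality gives
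$$
\|Tg\|_{L^6}\lesssim\eta^{-1}\|g\|_{L^1},\qquad\|Tr\|_{L^6}+\|T^tr\|_{L^6}\lesssim\eta^{-1}d_n .
$$
Suppose that $\eta^{-2}d_n$ is small. By contraction in $L^6$, the equation $\Gamma=T(r\Gamma^2-r)$ has a solution with $\|\Gamma\|_{L^6}\lesssim\eta^{-1}d_n$, which depends continuously on $t$. It is a smooth periodic solution of $\Gamma'=iz\Gamma+r(\Gamma^2-1)$. A direct computation shows that
$$
\psi=(\Gamma-1)\exp\Big(-\int_0^\xi\big(iz/2+r\Gamma\big)\Big)
$$
is a non-zero solution of $-\psi''+(q+c)\psi=\frac14z^2\psi$, with Floquet multiplier $\exp(-\pi iz-2\pi\int_\TT r\Gamma)$. The Floquet multipliers of $-\partial_\xi^2+q$ are conserved along smooth solutions of KdV~\cite{KP}. So $\int_\TT r\Gamma$ takes values in a discrete set, and being continuous in $t$ it is constant.

We have $\int_\TT r\Gamma=-\int_\TT r\,Tr+\int_\TT(T^tr)\,r\,\Gamma^2$, and the last term is $O(\eta^{-3}d_n^3)$. Taking real parts we obtain
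\begin{equation}\label{eq:E}
|E_{n,\eta}(t)-E_{n,\eta}(0)|\lesssim\eta^{-2}d_n^3,\qquad\text{where }E_{n,\eta}=\sum_l\frac{\eta^2|\hat r_l|^2}{(l-n)^2+\eta^2}.
\end{equation}

Let $B=\sup_{t\in I,\,l}\jb{l}^{1/2-\delta}|\hat r_l(t)|$, which is finite because $r$ is smooth. Then $d_n\lesssim Bn^{-1/2+\delta}$, and $E_{n,1}(0)\lesssim n^{-1+2\delta}$ by~\eqref{eq:data}. For large $n$, \eqref{eq:E} with $\eta=1$ gives
$$
\jb{n}^{1-2\delta}|\hat r_n(t)|^2\le C+Cd_nB^2 .
$$
Choose $n_0$, independent of $\nu$, such that this holds with $Cd_n\le1/2$ for $n\ge n_0$. For $n<n_0$ use the conservation of $c$. We conclude that $B\lesssim1$, which is the first bound.

Now take $\eta=n^{-1/8}$. Then $\eta^{-2}d_n\to0$, and $E_{n,\eta}=|\hat r_n|^2+O(\eta^2n^{-1+2\delta})$. So~\eqref{eq:E} gives the second bound for large $n$, with exponent $-1/4+3\delta<-1/5$. For bounded $n$ it is trivial.
\end{proof}

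\subsection{Proof of Lemma~\ref{lem:dec}}
The decomposition is given by one normal form step, as in~\cite{TT,BIT,KO}. The estimates close because $\hat F_n$ is controlled by the square root of the norm of $\dot\ell$.

\medskip
\begin{proof}
Put $\ell_0=R_0=0$. For $n\ne0$ we have $\hat F_n=2\sum^*\hat r_{n_1}\hat r_{n_2}\hat r_{n_3}-6|\hat r_n|^2\hat r_n$, and we define
\begin{equation}\label{eq:R}
R_n=-\sumstar\frac{2n}\Omega\,\hat r_{n_1}\hat r_{n_2}\hat r_{n_3},\qquad\ell_n=e^{-in^3t}(\hat r_n-R_n).
\end{equation}
Eq.~\eqref{eq:mkdv} gives
\begin{equation}\label{eq:ell}
e^{in^3t}\dot\ell_n=-6in|\hat r_n|^2\hat r_n+6i\sumstar\frac{nn_1}\Omega\,\hat F_{n_1}\hat r_{n_2}\hat r_{n_3}.
\end{equation}
By Lemmas~\ref{lem:apriori} and~\ref{lem:conv}, $|R_n|\lesssim|n|^{-3/2+4\delta}$ and $|\ell_n|\lesssim|n|^{-1/2+\delta}$ on $I$. Let
$$
D=\sup_n\jb{n}^{1/2-20\delta}\|\dot\ell_n\|_{L^2(I)} .
$$
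This is finite by~\eqref{eq:ell} and Lemma~\ref{lem:conv}, since $r$ is smooth. We claim that
\begin{equation}\label{eq:F}
\|\hat F_n\|_{L^2(I)}\lesssim(1+D)^{1/2}|n|^{-1/2+17\delta},\qquad n\ne0 .
\end{equation}

The term $|\hat r_n|^2\hat r_n$ obeys this bound. In the sum $\sum^*$ restrict each $\jb{n_j}$ to a dyadic block, and let $M\gtrsim|n|$ be the size of the largest block. Replace each factor by $e^{in_j^3t}\ell_{n_j}$ or by $R_{n_j}$. Fix the frequencies of the factors $R$, and bound these factors in $L^\infty(I)$. Up to a factor of modulus one, what remains is a sum $\sum_\iota e^{-i\Omega_\iota t}g_\iota(t)$ over a set of triples $\iota$, where $g_\iota$ is the product of the factors $\ell_{n_j}$. If $\gamma_\iota$ is the product of the corresponding weights $\jb{n_j}^{-1/2+\delta}$, then
$$
\|g_\iota\|_{L^\infty(I)}\lesssim\gamma_\iota,\qquad\|g_\iota\|_{H^1(I)}\lesssim(1+D)M^{20\delta}\gamma_\iota .
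$$
By~\eqref{eq:ibp}, Schur's test and Lemma~\ref{lem:div},
$$
\Big\|\sum_\iota e^{-i\Omega_\iota t}g_\iota\Big\|_{L^2(I)}^2\lesssim(1+D)M^{20\delta}\sum_{\iota,\iota'}\frac{\gamma_\iota\gamma_{\iota'}}{\jb{\Omega_\iota-\Omega_{\iota'}}}\lesssim(1+D)M^{21\delta}\sum_\iota\gamma_\iota^2 .
$$
Thus the factors $R$ are summed in $\ell^1$, each contributing $O(1)$, and the factors $\ell$ are summed in $\ell^2$, each contributing $O(M^\delta)$. The factor in the largest block does better. If it is an $R$, its $\ell^1$ norm is $O(M^{-1/2+4\delta})$. If it is an $\ell$, its frequency is determined by the other two and we use its supremum, which is $O(M^{-1/2+\delta})$. So each block contributes $O((1+D)^{1/2}M^{-1/2+16.5\delta})$. Summing over the blocks proves~\eqref{eq:F}.

Insert~\eqref{eq:F} in~\eqref{eq:ell} and apply the second bound of Lemma~\ref{lem:conv} with $(\eps_1,\eps_2,\eps_3)=(17\delta,\delta,\delta)$. We get $D\lesssim(1+D)^{1/2}$, so $D\lesssim1$. This proves the estimate for $\ell_n$. Since $|\dot v_n|=|n\hat F_n|$, we also get $\|v_n\|_{H^1(I)}\lesssim|n|^{1/2+17\delta}$.

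It remains to bound $R_n$ in $\WW(I)$. We have
$$
\|\hat r_{n_1}\hat r_{n_2}\hat r_{n_3}\|_{\WW(I)}\lesssim\|v_{n_1}v_{n_2}v_{n_3}\|_{H^1(I)}\lesssim\sum_j\jb{n_j}^{1/2+17\delta}\prod_{i\ne j}\jb{n_i}^{-1/2+\delta}.
$$
The second bound of Lemma~\ref{lem:conv} gives $\|R_n\|_{\WW(I)}\lesssim|n|^{-1/2+20\delta}$. Hence $\|\hat r_n\|_{\WW(I)}\lesssim|n|^{-1/2+20\delta}$. Now use~\eqref{eq:R} again, together with the algebra property and the first bound of Lemma~\ref{lem:conv}. This yields $\|R_n\|_{\WW(I)}\lesssim|n|^{-3/2+61\delta}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:quartic}}
\begin{proof}
For fixed $N$ every term passes to the limit under convergence in $C(I,L^2)\cap L^3(I\times\TT)$. So we may assume $r=r^{(\nu)}$. We normalize $\|\chi\|_{C^1}=1$. The first bound of Lemma~\ref{lem:apriori} and Lemma~\ref{lem:dec} hold for $w$, with $\ell_0=v_0=\lambda$. By symmetry,
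\begin{equation}\label{eq:mu}
\sum_nf(n)\,\hat w_n\,\wh{w^3}(k-n)=\frac14\sum_{k_1+\dots+k_4=k}\mu\,\prod_j\hat w_{k_j},\qquad\mu=\sum_jf(k_j).
\end{equation}
Clearly $|\mu|\lesssim N$. The cancellation in $\mu$ is expressed by the bound
\begin{equation}\label{eq:cancel}
\sum_n\ \sup_{|a|\le L}|f(n)+f(a-n)|\lesssim N(L+k),\qquad L\ge1 .
\end{equation}
To prove it, write $f(a-n)=k\,m(a-n)-f(n+k-a)$ by~\eqref{eq:sym}, and use that the total variation of $f$ is $O(N)$.

\paragraph{Paired frequencies.}
There are six sets of the form $\{k_i+k_j=0\}$. By~\eqref{eq:sym}, the sum of their contributions to~\eqref{eq:mu} is
$$
3\,\Theta\,\wh{w^2}(k)+\frac32k(c+\lambda^2)\sum_nm(n)\,\hat w_n\hat w_{k-n}.
$$
Since $k\ne0$, a quadruple which lies in two of these sets is a permutation of $(n,n,-n,k-n)$. For such a quadruple $\mu=f(n)+f(-n)+k\,m(n)$, which vanishes unless $|n|\sim N$. By~\eqref{eq:cancel} and Lemma~\ref{lem:apriori}, the multiple counting produces an error $O(kN\cdot N^{-2+4\delta})$.

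\medskip
It remains to estimate the time integral of the sum over quadruples with $k_i+k_j\ne0$ for all $i\ne j$. Restrict to dyadic blocks $\jb{k_j}\sim N_j$ with $M=N_1\ge N_2\ge N_3\ge N_4$. If $\mu\ne0$ then $M\gtrsim N$, so that $k\lesssim M^\delta$ and $N_2\sim M$. Write $X\lessapprox Y$ for $X\lesssim M^{5\sigma}Y$. This allows for a loss $M^\sigma$ in each of the four factors, and for a further $M^\sigma$ coming from logarithms, powers of $k$ and Lemma~\ref{lem:div}. We will show that each block contributes $\lessapprox M^{-1/5}$. Summing over the blocks then gives $O(N^{-1/10})$.

Let $\Phi=\sum_jk_j^3$. If one of the $k_j$ is fixed, Lemma~\ref{lem:div} applies to the other three and gives
\begin{equation}\label{eq:count}
\sum\jb{\Phi+\tau}^{-1}\lesssim M^\delta\qquad\text{uniformly in }\tau\in\RR .
\end{equation}

\paragraph{Two low frequencies.}
Let $N_3\le M^{2/5}$. Since $k_1+k_2\ne0$ we have $|k_1^3+k_2^3|\gtrsim M^2$, and so $|\Phi|\gtrsim M^2$. Also $\|\prod_jv_{k_j}\|_{H^1(I)}\lessapprox M\prod_jN_j^{-1/2}$. By~\eqref{eq:ibp},
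$$
\Big|\int\chi\prod_j\hat w_{k_j}\,dt\Big|\lessapprox M^{-2}(N_3N_4)^{-1/2}.
$$
For fixed $k_3,k_4$ we have $|k_1+k_2|\lesssim N_3+k$ and $|f(k_3)|+|f(k_4)|\lesssim N_3$. So~\eqref{eq:cancel} gives $\sum_{k_1}|\mu|\lesssim kMN_3$. Summing over $k_3,k_4$, the block contributes $\lessapprox N_3^2/M\le M^{-1/5}$.

\paragraph{Terms with a remainder.}
From now on $N_3>M^{2/5}$, and we insert the decomposition of Lemma~\ref{lem:dec} in each factor. Consider a term with at least one factor $R$. On $I$ write
$$
R_n(t)=e^{in^3t}\int e^{i\tau t}\beta_n(d\tau),
$$
where the measure $\beta_n$ has total variation $O(\jb{n}^{-3/2+\sigma})$. Fix the variables $(k_j,\tau_j)$ of all the factors $R$. By~\eqref{eq:ibp} and~\eqref{eq:count}, the sum over the other frequencies is bounded by a constant times $NM^\delta$ times a factor $N_j^{-1/2+\sigma}$ for each $\ell$. Integrating in $\tau_j$ and summing over $k_j$ gives the same factor $N_j^{-1/2+\sigma}$ for each $R$. The total is
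$$
\lessapprox N\prod_jN_j^{-1/2}\lesssim N_3^{-1/2}\le M^{-1/5}.
$$

\paragraph{The term with no remainder.}
By~\eqref{eq:ibp} this term is $\lessapprox M^{-1}(N_3N_4)^{-1/2}\,\Sigma$, where $\Sigma=\sum|\mu|\jb{\Phi}^{-1}$. Put $a_1=k_1+k_2$, $a_2=k_1+k_3$, $a_3=k_2+k_3$. These non-zero integers determine the quadruple. The largest of them has size $\gtrsim M$, because $2k_1=a_1+a_2-a_3$. Moreover
$$
\Phi=k_4^3+(k-k_4)^3-3a_1a_2a_3=-3a_1a_2a_3+O(k^3N_4^2).
$$
Let $L=C_0k^{3/2}(1+N_4M^{-1/2})$ with a large constant $C_0$.

If all $|a_i|>L$, then $|a_1a_2a_3|\gtrsim ML^2$ and so $|\Phi|\gtrsim|a_1a_2a_3|$. These quadruples contribute $O(N\log^3M)$ to $\Sigma$.

Otherwise the quadruple splits into two pairs whose sums have size at most $L+k$. Then $|\mu|\le g(k_i)+g(k_j)$, with one index from each pair and $g(n)=\sup_{|a|\le L+k}|f(n)+f(a-n)|$. By~\eqref{eq:count} and~\eqref{eq:cancel}, these quadruples contribute $O(M^\delta NL)$ to $\Sigma$.

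Altogether the term is
$$
\lessapprox(N_3N_4)^{-1/2}\big(1+N_4M^{-1/2}\big)\le N_3^{-1/2}+M^{-1/2}\lesssim M^{-1/5},
$$
and the proof is complete.
\end{proof}

\end{document}
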